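\documentclass[12pt,a4paper,reqno,oneside]{amsart}
\usepackage{amssymb}
\usepackage[vcentering]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\lk}{\ell k}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Ndiv}[1][n]{N^{\mathrm{div}}_{#1}}
\newcommand{\Nabs}[1][n]{N^{\mathrm{abs}}_{#1}}
\DeclareMathOperator{\ov}{ov}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\logit}{logit}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

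\title[Large and divisible linking numbers]{The optimal exponent for large and divisible linking numbers in complete $n$-complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K_N^n$ be the $n$-skeleton of the simplex with $N$ vertices, and let $k=\lceil n/2\rceil$. We show that for fixed $n$ it takes only $N=O(q^{2/(3k)})$ vertices to force every embedding of $K_N^n$ in $\R^{2n+1}$ to contain two disjoint $n$-spheres whose linking number is a nonzero multiple of $q$. The best previous bound was $O(q^2)$. The new exponent is optimal in every dimension, even if we ask only for linking number at least $q$ in absolute value. For graphs in $\R^3$ the number of vertices required is $\Theta(q^{2/3})$ for both problems. For $n=2$ the number required for the second problem is $\Theta(q^{2/3}(\log q)^{-1/3})$.
\end{abstract}

\maketitle

\section{Introduction}

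However the complete graph $K_6$ is embedded in $\R^3$, two of its triangles have odd linking number. This theorem of Sachs~\cite{sachs} and Conway and Gordon~\cite{cg} has an analogue in every dimension. Write $K_N^n$ for the \emph{complete $n$-complex on $N$ vertices}, whose simplices are the sets of at most $n+1$ of the vertices. Lov\'asz and Schrijver~\cite{ls} and Taniyama~\cite{taniyama} showed that each embedding of $K^n_{2n+4}$ in $\R^{2n+1}$ contains a linked pair of $n$-spheres.

With more vertices one can demand more of the linking number. For graphs, Flapan~\cite{flapan} showed that it can be forced to be large. Fleming and Diesl~\cite{fd} and Fleming~\cite{fleming} showed that it can be forced to be a nonzero multiple of a given integer $q$. Tuffley~\cite{tuffley1} extended both results to $n$-complexes, using $O(q^2)$ vertices to force linking number at least $q$, and $O(q^{n+2})$ vertices to force a nonzero multiple of $q$. He later reduced the second bound to $O(nq^2)$~\cite[Theorem~1.3]{tuffley2}. For graphs, Shirai and Taniyama~\cite{st} showed that $12q$ vertices force linking number at least $q$, and Morishita and Nikkuni~\cite{mn} obtained a linear bound from an identity for sums of squared linking numbers. To our knowledge these are the best growth rates known.

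In this paper we find the true exponent of $q$ for both problems, in all dimensions. It is always less than one, and it decreases as the dimension grows.

\subsection{Statement of results}

A \emph{sphere} in $K_N^n$ is an oriented subcomplex homeomorphic to $S^n$, and a \emph{link} in an embedding of $K_N^n$ in $\R^{2n+1}$ is a pair of disjoint spheres. Let $\Ndiv(q)$ be the least $N$ such that every embedding contains a link whose linking number is a nonzero multiple of $q$. Let $\Nabs(q)$ be the least $N$ such that every embedding contains a link with $|\lk|\geq q$. Clearly $\Nabs(q)\leq\Ndiv(q)$. Throughout the paper
\[
k=\lceil n/2\rceil,
\]
and $c$, $C$ denote positive constants that depend only on $n$ and may change from line to line.

Our main result improves Theorems~1.3--1.5 of~\cite{tuffley1}, and the later bounds above, for each fixed $n$.

\begin{theorem}\label{main.th}
For all positive integers $n$ and $q$,
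\[
\Ndiv(q)\leq C\,q^{2/(3k)}.
\]
\end{theorem}

In the other direction, we construct embeddings in which all linking numbers are small. Let $s_n(N)$ be the number of subcomplexes of $K_N^n$ homeomorphic to $S^n$.

\begin{theorem}\label{small.th}
Let $N\geq 2n+4$.
\begin{enumerate}
\item[(a)] There is an embedding of $K_N$ in $\R^3$ in which every link satisfies $|\lk|\leq CN^{3/2}$.
\item[(b)] There is an embedding of $K_N^n$ in $\R^{2n+1}$ in which every link satisfies
$|\lk|\leq CN^{k}\sqrt{\log s_n(N)}$. This bound is $O(N^{3k/2}\sqrt{\log N})$.
\end{enumerate}
\end{theorem}

Together the two theorems give the exact order of growth for graphs, and the exact exponent in general.

\begin{corollary}\label{order.cor}
Both $\Nabs[1](q)$ and $\Ndiv[1](q)$ are $\Theta(q^{2/3})$. For every $n$ and every $q\geq2$,
\[
c\left(\frac{q^2}{\log q}\right)^{1/(3k)}\leq\Nabs(q)\leq\Ndiv(q)\leq C\,q^{2/(3k)}.
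\]
\end{corollary}

The case of graphs suggests that the logarithm might always be removable. Our last result shows that it is not.

\begin{theorem}\label{two.th}
For $N$ sufficiently large, every embedding of $K_N^2$ in $\R^5$ contains a link with $|\lk|\geq cN^{3/2}\sqrt{\log N}$. Consequently
\[
\Nabs[2](q)=\Theta\bigl(q^{2/3}(\log q)^{-1/3}\bigr).
\]
\end{theorem}

\subsection{Discussion}

\subsubsection{The remaining logarithm}
We do not close the gap of $(\log q)^{1/(3k)}$ in Corollary~\ref{order.cor} for $\Ndiv[2]$, or for either function when $n\geq3$. In the latter case the gap is tied to a well known problem. Suppose that the number of combinatorial types of triangulated $n$-sphere is at most exponential in the number of facets. A sphere in $K_N^n$ has $O(N^k)$ facets, so we would have $\log s_n(N)=O(N^k+N\log N)$, which is $O(N^k)$ for $n\geq3$. Theorem~\ref{small.th}(b) would then show that Theorem~\ref{main.th} is sharp up to the constant. Thus, for $n\geq3$, improving Theorem~\ref{main.th} by an unbounded factor would prove that there are superexponentially many triangulated $n$-spheres. Whether this is so is open already for $n=3$; see Durhuus and Pavelka~\cite{dp}.

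\subsubsection{Dependence on the dimension}
The constant in Theorem~\ref{main.th} is very large, and we have not tried to optimise it. The explicit bound of~\cite{tuffley2} is better when $q$ is small in terms of $n$.

\subsection{Organisation}

Section~\ref{switch.sec} outlines the argument, and constructs spheres that can be modified in many independent ways. Section~\ref{matrix.sec} studies the mod two linking numbers of boundaries of simplices. These preliminaries are combined in Section~\ref{values.sec} to produce many different linking numbers, and Theorem~\ref{main.th} is deduced in Section~\ref{modq.sec}. Theorems~\ref{small.th} and~\ref{two.th} are proved in Sections~\ref{small.sec} and~\ref{two.sec}.

\section{Technical preliminaries I: Crossings and switches}\label{switch.sec}

\subsection{Tactics}

As in~\cite{flapan,fleming,tuffley1}, we rely on connect sums, additivity of the linking number and the pigeonhole principle. To see where the exponent comes from, take $n=1$. A cycle on $N$ vertices has room for about $N$ independent detours, each of which adds the boundary of a triangle. If $R$ is a cycle whose detours are chosen at random, then a typical triangle links $R$ about $\sqrt N$ times. A second cycle with $N$ detours should therefore realise about $N^{3/2}$ different linking numbers with $R$. In dimension $n$ there is room for $N^k$ detours, and the count becomes $N^{3k/2}$.

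When this count exceeds $q$, two of the linking numbers are distinct but congruent mod $q$. It remains to cancel their common residue. We do so by taking a connect sum with a bounded number of further spheres. This gives two distinct multiples of $q$, and one of them is nonzero.

\subsection{A parity identity}

Let $V$ be the vertex set of $K_N^n$, and write $[m]=\{1,\dots,m\}$. We identify a sphere with its fundamental cycle. A tuple $T$ of $n+2$ distinct vertices determines the sphere $\partial T$, and exchanging two entries of $T$ reverses its orientation.

The linking number is defined, and bilinear, on pairs of $n$-cycles with disjoint vertex sets. It is unchanged by a small perturbation of the embedding. We may therefore assume that the embedding is piecewise linear (PL), and generic with respect to the projection to $\R^{2n}$. For disjoint oriented $n$-simplices $\sigma,\tau$, let $\ov(\sigma,\tau)$ be the signed number of crossings at which $\sigma$ passes over $\tau$. Extending bilinearly, we have $\lk(X,Y)=\ov(X,Y)$ for disjoint cycles $X$ and $Y$.

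The only topological obstruction we use is van Kampen's theorem~\cite{vk}: \emph{for a generic PL map to $\R^{2n}$ from the join of $n+1$ three-point sets, the total number of crossings between disjoint $n$-simplices is odd.} It gives the following relative of the Conway--Gordon theorem.

\begin{lemma}\label{parity.lem}
Let $P_0,\dots,P_n$ be disjoint sets of three vertices, and let $u,v$ be two further vertices. Then
\[
\sum_{(\sigma,\tau)}\lk\bigl(\partial(u,\sigma),\partial(v,\tau)\bigr)\equiv1\pmod 2,
\]
where the sum is over the $6^{n+1}$ ordered pairs $\sigma,\tau\in P_0\times\dots\times P_n$ that differ in every coordinate.
\end{lemma}

\begin{proof}
We work mod two. For fixed $\tau$, the simplices $\sigma$ that occur form the boundary of a cross-polytope. This is a cycle, so $\sum_\sigma\partial(u,\sigma)=\sum_\sigma\sigma$. The sum in the lemma therefore equals $\sum\ov(\sigma,\partial(v,\tau))$. The same argument with $\sigma$ fixed reduces it to $\sum\ov(\sigma,\tau)$. This counts each crossing of disjoint simplices of $P_0*\dots*P_n$ once, so it is odd.
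\end{proof}

\begin{remark}\label{density.rem}
Suppose that $N\geq3n+5$. Averaging Lemma~\ref{parity.lem} shows that $\lk(\partial T,\partial U)$ is odd for at least a fraction $6^{-(n+1)}$ of the pairs of disjoint tuples $T,U$. So among $6^{n+1}r+1$ random disjoint tuples, the first has odd linking number with at least $r$ of the others on average. Generalised keyrings with $r$ keys thus require only $O(r)$ vertices, compared with $O(r^2)$ in~\cite{fmn} and~\cite[Theorem~1.2]{tuffley1}.
\end{remark}

\subsection{Spheres with many switches}

\begin{definition}
A \emph{switching system} on a vertex set $A$ consists of a sphere $S_\emptyset$, tuples $T_1,\dots,T_m$ of $n+2$ distinct vertices (the \emph{switches}), and an oriented $n$-simplex (the \emph{port}). We require that for every $I\subseteq[m]$ the chain
\[
S_I=S_\emptyset+\sum_{i\in I}\partial T_i
\]
is a PL sphere with vertices in $A$, in which the port has coefficient $1$.
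\end{definition}

\begin{proposition}\label{system.prop}
For every positive integer $M$ there is a switching system with $M^k$ switches on at most $CM$ vertices, in which each vertex belongs to at most $2M^{k-1}$ switches.
\end{proposition}

The construction is a variant of those used to produce many triangulated spheres by Kalai~\cite{kalai} (for $n$ even) and by Nevo, Santos and Wilson~\cite{nsw} (for $n$ odd). We include a proof because we need the bound on the number of switches at a vertex.

Let $Z$ be the join of $r+1$ cycles, indexed by $0,\dots,r$, each with its vertices numbered consecutively. This is a $(2r+1)$-sphere. For a point $i=(i_0,\dots,i_r)\in\Z\times[M]^r$, let $F(i)$ be the facet of $Z$ that contains vertices $i_j$ and $i_j+1$ of the $j$th cycle for each $j$. The \emph{level} of $i$ is $|i|=i_0+\dots+i_r$. We shall use only levels of size $O(M)$. We take the cycles of length $O(M)$, but long enough that the numbers used do not wrap around and each cycle has an unused edge.

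\begin{lemma}\label{slab.lem}
Let $b\geq a+r$. Let $X$ consist of all points with $a\leq|i|\leq b$, together with any set of points of level $b+1$. Then $\bigcup_{i\in X}F(i)$ is a PL ball.
\end{lemma}

\begin{proof}
Call an ordering of a set of points \emph{good} if, whenever $i'$ precedes $i$, we can move some coordinate of $i$ one step towards the corresponding coordinate of $i'$ and obtain a point $i''$ of the set that precedes $i$. In that case $F(i)\cap F(i')$ lies in $F(i)\cap F(i'')$, which has codimension one in $F(i)$. So a good ordering is a shelling. A shellable proper subcomplex of $Z$ of full dimension is a PL ball~\cite{dk}, so it suffices to find a good ordering of $X$.

A good ordering of the slab $a\leq|i|\leq b$ stays good if we append any points of level $b+1$. Indeed, if $i$ is appended and $i'$ precedes it, then $i'_j<i_j$ for some $j$, and decreasing $i_j$ gives a point of the slab. Symmetrically, we may instead append points of level $a-1$.

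We now order the slab by induction on $r$, using the increasing order when $r=0$. For $r\geq1$ we list the sections $i_r=1,\dots,M$ in turn. In each section the points with $a+1\leq|i|\leq b$ form a slab to which the inductive hypothesis applies. We list these first, in a good order, and then append the points of level $a$. It remains to check pairs with $i'_r<i_r$. If $|i|>a$, we decrease $i_r$. If $|i|=a$, then $i'_j>i_j$ for some $j<r$, and increasing $i_j$ gives an earlier point of the same section.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{system.prop}]
Suppose first that $n=2k$. Take $r=k$, $a=0$ and $b=k$. The spheres $S_I$ are the boundaries of the balls of Lemma~\ref{slab.lem}, and the switches are the $M^k$ facets $F(i)$ of level $k+1$. For the port, take a point $i$ of level $0$ and omit vertex $i_0+1$ of the zeroth cycle from $F(i)$. The other facet of $Z$ containing this face has level $-1$, so the face lies in every $S_I$.

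Now suppose that $n=2k-1$, and take $r=k-1$, so that $Z$ is an $n$-sphere. For $d\in[M]$, let $B_d$ be a ball of Lemma~\ref{slab.lem} with $a=(k+1)d$ and $b=a+k-1$. These balls have no facets in common. Replace each $B_d$ by the cone on $\partial B_d$ with a new vertex $v_d$ as apex. The result is a PL sphere, which as a chain is
\[
Z-\sum_d\partial(v_d*B_d).
\]
Each $B_d$ has $M^{k-1}$ optional facets $F(i)$, and the corresponding simplices $v_d*F(i)$, suitably oriented, are the $M^k$ switches. Any facet of $Z$ containing an unused edge serves as the port.

In both cases a vertex of a cycle belongs to $F(i)$ for only two values of the corresponding coordinate, and so to at most $2M^{k-1}$ switches. Each $v_d$ belongs to $M^{k-1}$ switches.
\end{proof}

\section{Technical preliminaries II: The mod two linking matrix}\label{matrix.sec}

Fix an embedding of $K_N^n$. To each $T\in V^{n+2}$ we associate its \emph{row}, the function $\rho_T\colon V^{n+2}\to\F_2$ given by
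\[
\rho_T(U)=\lk(\partial T,\partial U)\bmod 2
\]
if the $2n+4$ entries of $T$ and $U$ are distinct, and by $\rho_T(U)=0$ otherwise. For $f\colon V^{n+2}\to\F_2$, let $\|f\|$ be the proportion of tuples on which $f$ is nonzero. We measure distances by $\|f-f'\|$.

The goal of this section is to show that a sum of several random rows is rarely small. We first show that few rows lie near any subspace of low dimension. The underlying fact is that tournament matrices have large rank (de Caen~\cite{decaen}). Fulek and Kyn\v{c}l~\cite{fk} use this fact in a related way to bound the $\Z_2$-genus of a graph.

\begin{lemma}\label{rank.lem}
Let $\gamma=1/(2\cdot3^n)$, let $r$ be a positive integer, and let $\eps\geq1/N$. If $W$ is a space of functions $V^{n+2}\to\F_2$ of dimension at most $r$, then a uniformly random $T\in V^{n+2}$ satisfies
\[
\Prob\bigl(\dist(\rho_T,W)\leq\eps\bigr)\leq C(r^2\eps)^\gamma .
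\]
\end{lemma}

\begin{proof}
Let $\cG$ be the set of $T$ with $\dist(\rho_T,W)\leq\eps$, and let $\mu$ be its density. For $T\in\cG$ choose $w_T\in W$ within $\eps$ of $\rho_T$.

Choose vertices $u$, $v$ and $p_{ij}$ ($i\in[n]$, $j\in[3]$) independently and uniformly, and call this list the \emph{frame}. For $a\in[3]^n$ put $\sigma_a=(p_{1a_1},\dots,p_{na_n})$. Say that $a$ and $b$ are \emph{opposite} if they differ in every coordinate. Let
\[
X=\{x\in V:(u,x,\sigma_a)\in\cG\text{ for all }a\in[3]^n\},\qquad \xi=|X|/N.
\]
Applying Jensen's inequality in each coordinate in turn gives $\E\xi\geq\mu^{3^n}$.

Call $(x,z)\in X\times V$ \emph{bad} if there is a repetition among $x$, $z$ and the frame, or if $\rho_{(u,x,\sigma_a)}$ and $w_{(u,x,\sigma_a)}$ differ at $(v,z,\sigma_b)$ for some opposite $a,b$. Let $\beta N^2$ be the number of bad pairs. If $a,b$ are opposite and $x,z$ are independent uniform vertices, then $(u,x,\sigma_a)$ and $(v,z,\sigma_b)$ are independent and uniform. Hence
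\[
\E\beta\leq6^n\eps+C/N\leq C\eps.
\]

Put $s=2\cdot6^nr+5$. We claim that $\xi^2\leq s^2\beta$ for every frame. The lemma follows from this, since then $\mu^{2\cdot3^n}\leq\E\xi^2\leq Cr^2\eps$.

Suppose that the claim fails. By a union bound over a random choice, there are $x_1,\dots,x_s\in X$ such that no pair $(x_i,x_j)$ with $i\neq j$ is bad. Define an $s\times s$ matrix over $\F_2$ by
\[
H_{ij}=\sum_{a,b\text{ opposite}}w_{(u,x_i,\sigma_a)}(v,x_j,\sigma_b).
\]
Each of the $6^n$ summands is a matrix of rank at most $r$, so $G=H+H^{\mathsf T}$ has rank at most $2\cdot6^nr=s-5$. Off the diagonal we may replace $w$ by $\rho$ in the definition of $H$. Lemma~\ref{parity.lem}, with $P_0=\{x_i,x_j,x_l\}$, then gives
\[
G_{ij}+G_{jl}+G_{li}=1\qquad\text{for distinct }i,j,l.
\]
The matrix $(G_{ij}+G_{is}+G_{sj})_{i,j<s}$ therefore has zeros on the diagonal and ones elsewhere, and so has rank at least $s-2$. But it is the sum of a submatrix of $G$ and two matrices of rank at most one, so its rank is at most $s-3$. This contradiction proves the claim.
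\end{proof}

Adding rows improves the exponent. From now on we fix the even integer $t=4k/\gamma$.

\begin{corollary}\label{sum.cor}
If $T_1,\dots,T_t$ are independent and uniform in $V^{n+2}$, and $1/N\leq\eps\leq1$, then
\[
\Prob\bigl(\|\rho_{T_1}+\dots+\rho_{T_t}\|\leq\eps\bigr)\leq C\eps^{2k}.
\]
\end{corollary}

\begin{proof}
Let $\pi$ be the probability in question, and put $g=\lceil\eps^{-1/4}\rceil$. Sample independent uniform tuples $T_{ab}$, for $a\in[t]$ and $b\in[g]$, one at a time. Call a sample \emph{old} if its row is within $2\eps$ of the span of the earlier rows, and \emph{new} otherwise. By Lemma~\ref{rank.lem} with $r=tg$, each sample is old with conditional probability at most $p=C\eps^{\gamma/2}$, whatever the earlier samples are.

Call $(b_1,\dots,b_t)\in[g]^t$ \emph{light} if $\|\sum_a\rho_{T_{ab_a}}\|\leq\eps$. The expected number of light sequences is $g^t\pi$. Fix $J\subseteq[t]$ and the values $b_a$ for $a\in J$. At most one light sequence extends these values and selects a new sample for every $a\notin J$. For if there were two, adding their sums would give a nonempty sum of rows of distinct new samples with norm at most $2\eps$, and the last of these samples would be old.

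Classifying light sequences by the old samples they select, we find
\[
g^t\pi\leq\sum_{J\subseteq[t]}(gp)^{|J|}=(1+gp)^t.
\]
Thus $\pi\leq(1/g+p)^t\leq C\eps^{\gamma t/2}=C\eps^{2k}$.
\end{proof}

\section{Spheres with many linking numbers}\label{values.sec}

We now choose the first component $R$ of our link, and show that every large set of the remaining vertices supports spheres with many different linking numbers against it.

\subsection{The first component}

We need two standard inequalities. The first is Erd\H{o}s's form of the Littlewood--Offord lemma~\cite{erdos}: if at least $Y$ terms of a finite real sequence are nonzero, then a uniformly random subsequence has any given sum with probability at most $Y^{-1/2}$. The second is Azuma's inequality for permutations~\cite{maurey}: if a function $Y$ of a uniformly random permutation of at most $N$ points changes by at most $d$ under a transposition, then $\Prob(Y\leq\E Y-x)\leq\exp(-x^2/(2Nd^2))$ for $x>0$.

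\begin{proposition}\label{ring.prop}
For $N$ sufficiently large there are a sphere $R$, and a set $B$ of at least $N/2$ vertices disjoint from $R$, with the following property. For $T\in B^{n+2}$ put $\varphi(T)=\lk(R,\partial T)$, or $\varphi(T)=0$ if $T$ has a repeated entry. If $T_1,\dots,T_t$ are independent and uniform in $B^{n+2}$, then for every integer $a$,
\[
\Prob\bigl(\varphi(T_1)+\dots+\varphi(T_t)=a\bigr)\leq CN^{-k/2}.
\]
\end{proposition}

\begin{proof}
The distribution of $\varphi(T)$ is symmetric about zero and $t$ is even. By the Cauchy--Schwarz inequality the probability is therefore greatest when $a=0$, and we consider only this case.

Take a system from Proposition~\ref{system.prop} with $M\geq cN$, on a set $A$ of at most $N/2$ vertices, and let $m=M^k$. Choose a uniformly random injection $\iota\colon A\to V$ and, independently, a uniformly random $I\subseteq[m]$. Put $R=\iota(S_I)$ and $B=V\setminus\iota(A)$, and let $U_1,\dots,U_m$ be the images of the switches. Since $|B|\geq N/2$, it suffices to prove that
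\begin{equation}\label{joint.eq}
\Prob\Bigl(T_1,\dots,T_t\in B^{n+2}\text{ and }\sum_i\varphi(T_i)=0\Bigr)\leq CN^{-k/2},
\end{equation}
where now the $T_i$ are uniform in $V^{n+2}$, independently of each other and of $\iota$ and $I$.

Put $f=\sum_i\rho_{T_i}$. By Corollary~\ref{sum.cor}, the probability that $\|f\|\leq N^{-1/4}$ is at most $CN^{-k/2}$. So fix tuples $T_i$ with $\|f\|>N^{-1/4}$, and condition on $\iota(A)$ avoiding their entries. Then $\iota$ is a uniform injection into the remaining vertices.

Let $Y$ be the number of $j$ with $f(U_j)=1$. We have $\E Y\geq m(\|f\|-C/N)\geq\frac34m\|f\|$, and a transposition of vertices changes $Y$ by at most $4m/M$. Hence
\[
\Prob\bigl(Y<\tfrac12m\|f\|\bigr)\leq\exp(-c\|f\|^2N)\leq\exp(-c\sqrt N).
\]
Once $\iota$ is fixed, $\sum_i\varphi(T_i)$ has the form $a_0+\sum_{j\in I}a_j$, where $a_j\equiv f(U_j)\bmod2$. At least $Y$ of $a_1,\dots,a_m$ are nonzero, so this sum vanishes with probability at most $Y^{-1/2}$.

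The left side of~\eqref{joint.eq} is therefore at most
\[
CN^{-k/2}+\exp(-c\sqrt N)+Cm^{-1/2}\,\E\bigl[\|f\|^{-1/2}\,\mathbf 1_{\|f\|>N^{-1/4}}\bigr].
\]
Splitting the range of $\|f\|$ dyadically and using Corollary~\ref{sum.cor} bounds the expectation by $C\sum_{j\geq0}2^{j/2}2^{-2kj}\leq C$. Since $m\geq cN^k$, this proves~\eqref{joint.eq}.
\end{proof}

\subsection{Counting the linking numbers}

Fix $R$, $B$ and $\varphi$ as in Proposition~\ref{ring.prop}. Let $F$ be an oriented $n$-simplex with vertices in $B$, and let $D\subseteq B\setminus F$. A \emph{cap on $F$ in $D$} is a PL sphere with vertices in $D\cup F$, in which $F$ has coefficient $-1$.

\begin{proposition}\label{values.prop}
For each $\eta>0$ there is $c_\eta>0$, depending only on $n$ and $\eta$, such that the following holds for $N$ sufficiently large in terms of $n$ and $\eta$. If $|D|\geq\eta N$, then $\lk(R,S)$ takes at least $c_\eta N^{3k/2}$ different values as $S$ ranges over the caps on $F$ in $D$.
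\end{proposition}

\begin{proof}
In this proof constants may depend on $\eta$. Take a system from Proposition~\ref{system.prop} with $M\geq cN$, on at most $\eta N$ vertices. Map its port onto $-F$, and map its other vertices into $D$ by a uniformly random injection. Every sphere of the system becomes a cap. At least $M^k/2$ switches are disjoint from the port. Let $T_1,\dots,T_m$ be their images, and put $w_j=\varphi(T_j)$. It suffices to find an injection for which $w_1,\dots,w_m$ have at least $cN^{3k/2}$ different subsequence sums.

Put $\ell=t+k(n+3)$, and choose $j_1,\dots,j_{2\ell}$ independently and uniformly from $[m]$. We first show that
\begin{equation}\label{collision.eq}
\Prob(w_{j_1}+\dots+w_{j_\ell}=w_{j_{\ell+1}}+\dots+w_{j_{2\ell}})\leq CN^{-k/2}.
\end{equation}
Say that a chosen switch \emph{overlaps} if it shares a vertex with one chosen earlier. Given the earlier choices, this has probability at most $C/N$. So, except with probability $CN^{-k}$, fewer than $k$ of the chosen switches overlap. The others are pairwise disjoint, and an overlapping switch meets at most $n+2$ of them. Hence there are $t$ chosen switches each of which is disjoint from all the other chosen switches.

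Fix such a choice of indices, and condition on the images of the other $2\ell-t$ switches. The images of our $t$ switches then form a uniformly random sequence of distinct vertices, drawn from a subset of $B$ of size at least $\eta N-C$. Each outcome has probability at most $C|B|^{-t(n+2)}$. Proposition~\ref{ring.prop} now gives~\eqref{collision.eq}, since signs can be absorbed by reordering the entries of a tuple.

Fix an injection for which~\eqref{collision.eq} holds over the choice of indices alone. If $J\subseteq[m]$ has at least $m/2$ elements, then restricting the indices to $J$ multiplies the probability by at most $4^\ell$. It follows that there is an integer $h$ of order $N^{k/2}$ such that, for every such $J$, the sums of $\ell$ terms $w_j$ with $j\in J$ (repetition allowed) have at least $2h$ different nonzero absolute values.

We finish with a greedy argument in the manner of Erd\H{o}s and Heilbronn~\cite{eh}. Let $A$ be the set of subsequence sums of the terms selected so far, starting from $A=\{0\}$. Let $J$ index the unselected terms, and suppose that $|J|\geq m/2$. The function
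\[
\lambda(e)=|(A+e)\setminus A|=\tfrac12|(A+e)\mathbin{\triangle}A|
\]
is even and subadditive. Put $g=\min(|A|,h)$. If $a$ is one of the $g$ largest elements of $A$, then fewer than $h$ positive integers $e$ satisfy $a+e\in A$. Averaging over $2h$ of the absolute values above, we find one with $\lambda(e)\geq g/2$. By subadditivity, some $j\in J$ has $\lambda(w_j)\geq g/(2\ell)$, and we select this term.

While $|A|<h$, each step multiplies $|A|$ by at least $1+1/(2\ell)$, so this stage lasts $O(\log N)$ steps. Each later step adds at least $h/(2\ell)$ elements. After $\lfloor m/2\rfloor$ steps we have $|A|\geq cmh\geq cN^{3k/2}$.
\end{proof}

\section{Linking numbers divisible by $q$}\label{modq.sec}

By Proposition~\ref{values.prop}, if $q<c_\eta N^{3k/2}$ then every large set contains two caps whose linking numbers are distinct but congruent mod $q$. We want to combine such caps so that their residues cancel. The difficulty is that each cap uses a constant proportion of the vertices, so we cannot choose many disjoint ones in advance. We shall instead reserve a small set of vertices for each cap, and complete only those caps that turn out to be needed.

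\subsection{Reserving a residue}

Write $\Omega_p$ for a random subset of a finite set $\Omega$ containing each element independently with probability $p$. Let $\cA$ be an increasing family of subsets of $\Omega$, and let $\mu_p=\Prob(\Omega_p\in\cA)$. The \emph{influence} of $x\in\Omega$ is the probability that $\Omega_p\cup\{x\}\in\cA$ and $\Omega_p\setminus\{x\}\notin\cA$. Put $\logit\mu=\log(\mu/(1-\mu))$.

We use the following consequence of Talagrand's inequality~\cite[Corollary~1.2]{talagrand}. There is an absolute constant $c_0>0$ such that if $0<p\leq\frac12$, $0<\mu_p<1$, and every influence is at most $\eps<1$, then
\begin{equation}\label{talagrand.eq}
\frac{d}{dp}\logit\mu_p\geq c_0\,\frac{\log(1/\eps)}{p\log(1/p)}.
\end{equation}
The next lemma fixes the influential elements, as in the coalition argument of Kahn, Kalai and Linial~\cite{kkl}, while also increasing $p$.

\begin{lemma}\label{kernel.lem}
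Given $a,b>0$ and $0<p_1\leq\frac12$, there is $\eta>0$ such that the following holds for $N$ sufficiently large. Let $N/5\leq|\Omega|\leq N$. Let $\cA_1,\dots,\cA_Q$ be increasing families of subsets of $\Omega$, with $Q\leq N^a$, such that every subset of size at least $\eta N$ belongs to one of them. Then there are an index $i$ and a set $K\subseteq\Omega$ with $|K|\leq N^{2/3}$ such that
\[
\Prob(K\cup\Omega_{p_1}\in\cA_i)\geq1-N^{-b}.
\]
\end{lemma}

\begin{proof}
Choose $p_0<p_1$ so small that
\begin{equation}\label{p0.eq}
\frac{c_0}{2}\int_{p_0}^{p_1}\frac{dp}{p\log(1/p)}>a+b+1.
\end{equation}
This is possible because the integral diverges at $0$. Put $\eta=p_0/10$. With probability at least $\frac12$ we have $|\Omega_{p_0}|\geq\eta N$, so some $\cA=\cA_i$ contains $\Omega_{p_0}$ with probability at least $1/(2Q)$.

Write $\mu_p(K)=\Prob(K\cup\Omega_p\in\cA)$, and suppose that the conclusion fails for $\cA$. Then for $p\in[p_0,p_1]$ and $|K|\leq N^{2/3}$,
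\[
-\log(2Q)\leq\logit\mu_p(K)\leq b\log N.
\]
This interval has length at most $\Delta=(a+b+1)\log N$. Put $\eps=N^{-1/2}$ and
\[
g(p)=\max_{|K|\leq N^{2/3}}\bigl(\logit\mu_p(K)-\eps|K|\bigr),
\]
so that $g(p_1)-g(p_0)\leq\Delta$.

Let $K$ attain the maximum at $p$. Comparison with the empty set gives $|K|\leq\Delta/\eps\leq N^{2/3}-1$. For $x\notin K$ we may therefore compare with $K\cup\{x\}$. Since $\logit$ has derivative at least $4$, this gives
\[
\mu_p(K\cup\{x\})-\mu_p(K)\leq\eps/4.
\]
The left side is $1-p$ times the influence of $x$ for the family $\{X:K\cup X\in\cA\}$. Elements of $K$ have no influence on this family, so all of its influences are at most $\eps$.

As a maximum of finitely many smooth functions, $g$ is absolutely continuous, and almost everywhere its derivative is that of a maximising function. Integrating~\eqref{talagrand.eq} and using~\eqref{p0.eq} gives $g(p_1)-g(p_0)>\Delta$, a contradiction.
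\end{proof}

\subsection{Short zero-sum cycles}

The next lemma will decide which caps to use. Its proof adapts Janzer's method~\cite{janzer} for bounding the number of degenerate closed walks in a graph.

\begin{lemma}\label{cycle.lem}
Let $s\geq2$, and suppose that $2s^2(qL)^{1/(2s)}\leq\sqrt L$. Let $\psi\colon[L]^2\to\Z/q\Z$ satisfy $\psi(x,x)=0$ and $\psi(y,x)=-\psi(x,y)$. Then there are distinct $x_1,\dots,x_{2s}\in[L]$ with $\sum_i\psi(x_i,x_{i+1})=0$, subscripts being read mod $2s$.
\end{lemma}

\begin{proof}
For $\theta\in\Z/q\Z$, let $A_\theta$ be the Hermitian matrix with entries $e^{2\pi i\theta\psi(x,y)/q}$. The number of sequences with sum zero, allowing repetitions, is
\[
Z=\frac1q\sum_\theta\operatorname{tr}A_\theta^{2s}\geq\frac{L^{2s}}q,
\]
because every term is non-negative and $\theta=0$ contributes $L^{2s}/q$. For $1\leq d<2s$, the number of these in which two given positions $d$ apart are equal is
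\[
Z_d=\frac1q\sum_\theta\sum_x(A_\theta^d)_{xx}(A_\theta^{2s-d})_{xx}.
\]

Fix $\theta$ and $x$. By the spectral theorem, $(A_\theta^j)_{xx}$ is the $j$th moment of a probability measure on $\R$. Let $m_j$ be its $j$th absolute moment. Since $m_2=L$, H\"older's inequality gives
\[
m_dm_{2s-d}\leq m_1m_{2s-1}\leq\sqrt L\;m_{2s}^{1-1/(2s)}.
\]
The average of $m_{2s}$ over $\theta$ and $x$ is $Z/L$. By concavity,
\[
Z_d\leq L^{3/2}(Z/L)^{1-1/(2s)}\leq Z\,\frac{(qL)^{1/(2s)}}{\sqrt L}\leq\frac Z{2s^2}.
\]
There are fewer than $2s^2$ pairs of positions, so some sequence has no repetition.
\end{proof}

\subsection{Assembling the second component}

\begin{proof}[Proof of Theorem~\ref{main.th}]
Put $s=14k+2$. Let $\eta$ be given by Lemma~\ref{kernel.lem} with $a=2k$, $b=s$ and $p_1=2^{-2s}$. Let $c_\eta\leq1$ be given by Proposition~\ref{values.prop}. It suffices to find the required link whenever $N$ is sufficiently large in terms of $n$, and $q<c_\eta N^{3k/2}$.

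Take $R$ and $B$ from Proposition~\ref{ring.prop}. Choose $L=\lfloor N^{1/7}\rfloor$ vertices of $B$, and label them $1,\dots,L$. On $n$ further vertices of $B$, let $\Sigma$ be the oriented boundary of an $(n-1)$-simplex, and let $G$ be a facet of $\Sigma$ with the induced orientation. (For $n=1$ we take $\Sigma$ and $G$ to be empty.) Let $B'$ be the rest of $B$.

If $\Gamma$ is a cycle in the complete graph on $[L]$, then the join $\Gamma*\Sigma$ is a PL $n$-sphere. The map $\Gamma\mapsto\lk(R,\Gamma*\Sigma)$ is linear on the cycle space of this graph. Hence there is an antisymmetric integer function $\psi_0$ on the directed edges whose sum around each $\Gamma$ is $\lk(R,\Gamma*\Sigma)$. For an edge $e=xy$ with $x<y$, let $F_e$ be the oriented $n$-simplex $(x,y,G)$.

We now reserve a residue for each edge. Order the edges arbitrarily, and choose independent uniformly random subsets $X_e\subseteq B'$, one for each edge. Taking the edges in order, put
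\[
\Omega_e=X_e\setminus\bigcup_{e'<e}K_{e'},
\]
where the sets $K_{e'}$ have already been defined and have size at most $N^{2/3}$. For $z\in\Z/q\Z$, let $\cA_{e,z}$ be the family of sets $D\subseteq\Omega_e$ for which there are two caps on $F_e$ in $D$ whose linking numbers with $R$ are distinct and both congruent to $z$. These families are increasing. By Proposition~\ref{values.prop} and the pigeonhole principle, every subset of $\Omega_e$ of size at least $\eta N$ lies in one of them. If $|\Omega_e|\geq N/5$, Lemma~\ref{kernel.lem} provides a residue $z_e$ and a set $K_e\subseteq\Omega_e$, which we choose by a fixed rule depending only on $e$ and $\Omega_e$. Otherwise we put $K_e=\emptyset$ and $z_e=0$.

Since $|B'|\geq N/2-o(N)$ and $L^2N^{2/3}=o(N)$, with probability $1-o(1)$ every $\Omega_e$ has at least $N/5$ elements. For an edge $e$, and a set $E$ of fewer than $2s$ edges all later than $e$, define
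\[
D(e,E)=K_e\cup\Bigl(\Omega_e\setminus\bigcup_{e'\in E}X_{e'}\Bigr).
\]
Condition on the sets $X_{e'}$ with $e'\leq e$. The set in brackets then contains each element of $\Omega_e$ independently with probability $2^{-|E|}\geq p_1$. So if $|\Omega_e|\geq N/5$, then $D(e,E)\in\cA_{e,z_e}$ with probability at least $1-N^{-s}$. There are at most $L^{4s}=o(N^s)$ pairs $(e,E)$. We may therefore fix an outcome in which
\begin{equation}\label{reserve.eq}
D(e,E)\in\cA_{e,z_e}\qquad\text{for all }(e,E).
\end{equation}

For $e=xy$ with $x<y$, put $\psi(x,y)=\psi_0(x,y)+z_e\bmod q$, and extend $\psi$ antisymmetrically. For large $N$ we have $q\leq L^{14k}$, so $(qL)^{1/(2s)}=o(\sqrt L)$. Lemma~\ref{cycle.lem} gives a directed cycle $\Gamma$ of length $2s$ around which $\psi$ sums to zero.

For each edge $e$ of $\Gamma$ let $D_e=D(e,E)$, where $E$ is the set of edges of $\Gamma$ later than $e$. These sets are pairwise disjoint: if $e<e'$, then $D_{e'}\subseteq X_{e'}\setminus K_e$, while $D_e\cap X_{e'}\subseteq K_e$. By~\eqref{reserve.eq} we may choose a cap $S_e$ on $F_e$ in $D_e$ with $\lk(R,S_e)\equiv z_e\bmod q$. Let $\eps_e=\pm1$ be the coefficient of $F_e$ in $\Gamma*\Sigma$, and put
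\[
S=\Gamma*\Sigma+\sum_{e\in\Gamma}\eps_eS_e .
\]
This chain is obtained from $\Gamma*\Sigma$ by replacing each facet $F_e$ with a disc that has the same boundary and has its other vertices in $D_e$. Thus $S$ is a sphere disjoint from $R$. Modulo $q$, its linking number with $R$ is the sum of $\psi$ around $\Gamma$, which is zero.

Finally, \eqref{reserve.eq} allows us to replace one cap $S_e$ by another with the same residue and a different linking number. We obtain two spheres whose linking numbers with $R$ are distinct multiples of $q$, and at least one of these is nonzero.
\end{proof}

\section{Embeddings with small linking numbers}\label{small.sec}

To prove Theorem~\ref{small.th}, place the vertices generically in $\R^{2n}$ and extend linearly over $K_N^n$. The only multiple points are finitely many transverse double points. Each is interior to two disjoint $n$-simplices, and two such simplices cross at most once. Raising one sheet near each crossing gives an embedding in $\R^{2n+1}$, and we are free to choose the upper sheet independently at each crossing.

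The linking number of two disjoint spheres is half the sum of the signs of their crossings, and the sign of a crossing reverses when its upper and lower sheets are exchanged. We shall use Hoeffding's inequality: a sum of at most $m$ independent uniform signs exceeds $x$ in absolute value with probability at most $2\exp(-x^2/(2m))$.

\begin{proof}[Proof of Theorem~\ref{small.th}(b)]
By the Upper Bound Theorem~\cite{stanley}, there is $f\leq CN^k$ such that every triangulated $n$-sphere with at most $N$ vertices has at most $f$ facets. In particular $s=s_n(N)$ is at most $(N^{n+1}+1)^f$, so $\log s\leq CN^k\log N$.

Choose the upper sheets independently and uniformly. For a given link, twice the linking number is a sum of at most $f^2$ independent signs. It exceeds $f\sqrt{2\log(4s^2)}$ in absolute value with probability at most $1/(2s^2)$. Up to orientation there are at most $s^2$ links, so some choice works for all of them.
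\end{proof}

For graphs we remove the logarithm by letting each crossing depend on only one end of each edge. The estimate then resembles the bound of Spencer~\cite{spencer} and Fernandez de la Vega~\cite{vega} on rankings of a random tournament, and we use a dyadic decomposition as in the latter paper.

\begin{proof}[Proof of Theorem~\ref{small.th}(a)]
We may assume that $N$ is a power of two. Let $h(a,b)$ be independent uniform signs for $1\leq b<a\leq N$, and put $h(a,b)=0$ for $a\leq b$. We claim that with positive probability
\begin{equation}\label{rectangle.eq}
\Bigl|\sum_{a\in P,\,b\in Q}h(a,b)\Bigr|\leq\bigl(8s^3\log(eN/s)\bigr)^{1/2}
\end{equation}
for all $s\in\{1,2,4,\dots,N/2\}$ and all $P,Q\subseteq[N]$ of size at most $s$. Indeed, for each $s$ there are at most $(eN/s)^{2s}$ pairs $P,Q$, and each fails with probability at most $2(eN/s)^{-4s}$. The total probability of failure is at most $\sum_s2(2e)^{-2s}<1$. Fix $h$ satisfying~\eqref{rectangle.eq}.

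Let $\alpha$ and $\gamma$ be injections from subsets of $[N]$ into $[N]$. The set $\{(x,y)\in[N]^2:x<y\}$ is the disjoint union, over $s\in\{1,2,4,\dots,N/2\}$, of $N/(2s)$ products of two intervals of length $s$. Applying~\eqref{rectangle.eq} to the preimages of these intervals gives
\begin{equation}\label{ranking.eq}
\Bigl|\sum_{\alpha(a)<\gamma(b)}h(a,b)\Bigr|\leq\sum_s\frac N{2s}\bigl(8s^3\log(eN/s)\bigr)^{1/2}\leq CN^{3/2}.
\end{equation}

Now place the vertices $1,\dots,N$ generically, in order, around a circle. Consider edges $a'a$ and $b'b$ with $a'<a$, $b'<b$ and $b<a$. They cross exactly when $b'<a'<b<a$, and we let $a'a$ pass over $b'b$ if and only if $h(a,b)=1$. When both edges are directed towards their larger ends, the sign of the crossing is $h(a,b)$, up to one overall sign.

Given two disjoint oriented cycles, divide their crossings into eight classes, according to which cycle contains the largest of the four ends, and the direction in which each of the two edges is traversed. The edges of a cycle that are traversed in a given direction have distinct larger ends and distinct smaller ends. So, up to sign, each class contributes
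\[
\sum_{\beta(b)<\alpha(a)<b}h(a,b)=\sum_{\alpha(a)<b}h(a,b)-\sum_{\alpha(a)<\beta(b)}h(a,b).
\]
Here $a$ and $b$ range over the larger ends of the relevant edges of the two cycles, and the injections $\alpha$ and $\beta$ give the corresponding smaller ends. The equality holds because $\beta(b)<b$ and $\alpha(a)\neq\beta(b)$. Both sums on the right are bounded by~\eqref{ranking.eq}, and the result follows.
\end{proof}

\section{The logarithmic factor in dimension two}\label{two.sec}

A vertex of a $2$-sphere can have arbitrarily large degree. This lets us choose one vertex of each switch freely, which is the source of the extra factor in Theorem~\ref{two.th}.

Fix an embedding of $K_N^2$ in $\R^5$, and let $\Lambda$ be the largest absolute value of the linking number of a link in it. Call a list of tetrahedra \emph{admissible} if each has three vertices that belong to no other tetrahedron of the list.

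\begin{lemma}\label{admissible.lem}
Let $(T_i)$ and $(U_j)$ be admissible lists, each of at most $m$ tetrahedra, on disjoint vertex sets. If at least $4m$ vertices belong to neither list, then for all signs $\eps_i$ and $\delta_j$,
\[
\Bigl|\sum_{i,j}\eps_i\delta_j\lk(\partial T_i,\partial U_j)\Bigr|\leq16\Lambda.
\]
\end{lemma}

\begin{proof}
Write the vertices of $T_i$ as $w_i,x_i,y_i,z_i$, where the last three belong to no other tetrahedron, and group the $T_i$ by the vertex $w_i$. For each group, form a cycle from its edges $x_iy_i$ and one unused vertex. Suspend this cycle, taking as poles the common vertex $w_i$ and a second unused vertex. Join the resulting spheres one after another by tubes, attached at triangles other than the $w_ix_iy_i$. The tubes need no new vertices~\cite[Corollary~2.2]{tuffley1}.

We obtain a sphere $S$ in which any set of the triangles $w_ix_iy_i$ can be subdivided using the vertices $z_i$. After reorienting the $T_i$, the chain $S+\sum_{i\in I}\partial T_i$ is therefore a sphere for every $I$. Treat the $U_j$ in the same way, using different unused vertices. For any $I$ and $J$, the sum $\sum_{i\in I,j\in J}\lk(\partial T_i,\partial U_j)$ is then an alternating sum of four linking numbers, and so is at most $4\Lambda$ in absolute value. Splitting the indices according to their signs gives the lemma.
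\end{proof}

We also need the Sudakov minoration for random signs~\cite[Theorem~4.15]{lt}. Let $X\subseteq\R^m$ be finite, and put $r=\E\max_{v\in X}|\langle v,\delta\rangle|$, where $\delta$ is uniform in $\{\pm1\}^m$. The theorem states that for each $\eps>0$ the set $X$ is covered by at most $\exp(C^2r^2/\eps^2)$ translates of
\[
\{v:\|v\|_1\leq Cr\}+\{v:\|v\|_2\leq\eps\},
\]
where $C$ is absolute. Suppose that the points of $X$ are more than $\rho$ apart in $\ell_1$, and take $\eps=\rho/(4\sqrt m)$. Then either $Cr>\rho/4$, or each translate contains at most one point of $X$. Hence
\begin{equation}\label{sudakov.eq}
r\geq c\rho\min\Bigl(1,\sqrt{\tfrac{\log|X|}{m}}\Bigr).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{two.th}]
Put $m=\lfloor N/12\rfloor$ and $\alpha=6^{-3}$. Choose at random $m$ tetrahedra $U_1,\dots,U_m$ and four sets $B_1,\dots,B_4$ of $m$ vertices, all disjoint. At least $4m$ vertices are left over. For $T\in B_1\times\dots\times B_4$ put
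\[
v_T=\bigl(\lk(\partial T,\partial U_j)\bigr)_{j=1}^m\in\Z^m.
\]
By Remark~\ref{density.rem}, we may fix the choice so that at least a fraction $\alpha$ of all the entries of these vectors are odd. Then at least a fraction $\alpha/2$ of the tuples $T$ are \emph{heavy}, meaning that $\|v_T\|_1\geq\alpha m/2$.

Define the distance between $T$ and $T'$ to be $\|v_T-v_{T'}\|_1$, and put $\rho=\alpha m/32$ and $K=m^{1/20}$. A \emph{line} in direction $i$ is a set of $m$ tuples that agree outside the $i$th coordinate. Call a line \emph{wide} if it contains at least $K$ tuples that are pairwise more than $\rho$ apart. We consider two cases.

Suppose first that in some direction at least a fraction $\alpha/32$ of the lines are wide. A line is specified by a triple of vertices, and each triple meets at most $3m^2$ others. So we can greedily choose at least $\alpha m/96$ wide lines whose triples are disjoint. By~\eqref{sudakov.eq}, on each of them $\E\max_T|\langle v_T,\delta\rangle|\geq c\sqrt{m\log m}$. Fix $\delta$ for which the sum of these maxima is at least its mean, and choose a maximising tuple on each line. These tuples form an admissible list, so Lemma~\ref{admissible.lem} gives $16\Lambda\geq cm^{3/2}\sqrt{\log m}$, as required.

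Suppose instead that in every direction the fraction of wide lines is less than $\alpha/32$. Using a maximal set of tuples pairwise more than $\rho$ apart, partition each line that is not wide into fewer than $K$ cells of diameter at most $2\rho$. Partition the wide lines into singletons. Call a tuple \emph{$i$-poor} if its line in direction $i$ is wide, or if its cell in that line has fewer than $\alpha m/(32K)$ elements. For each $i$, at most a fraction $\alpha/16$ of the tuples are $i$-poor.

Choose $T^0$ uniformly, and for $i=1,\dots,4$ choose $T^i$ uniformly from the cell of $T^{i-1}$ in direction $i$. Each $T^i$ is uniformly distributed. So with probability at least $\alpha/4$, the tuple $T^0$ is heavy and no $T^{i-1}$ is $i$-poor. Fix a heavy $T^0$ for which the conditional probability of this event is at least $\alpha/4$. Each path $T^0,\dots,T^4$ in the event has conditional probability at most $(32K/(\alpha m))^4$, and is determined by its endpoint. Hence at least $c(m/K)^4$ tuples lie within $8\rho=\alpha m/4$ of $T^0$.

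Each tuple meets at most $4m^3$ others, so at least $cm/K^4=cm^{4/5}$ of these tuples can be chosen pairwise disjoint. Choose $\delta\in\{\pm1\}^m$ with $\langle v_{T^0},\delta\rangle=\|v_{T^0}\|_1$. Each chosen tuple $T$ satisfies $\langle v_T,\delta\rangle\geq\alpha m/4$, and Lemma~\ref{admissible.lem} gives $16\Lambda\geq cm^{9/5}$. This is more than we need.

The upper bound on $\Nabs[2](q)$ follows, and the matching lower bound is part of Corollary~\ref{order.cor}.
\end{proof}

\end{document}
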